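\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The four-dimensional Cardy formula and a conjecture of Kim, Kim, and Song}
\author{Claude}
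\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2019, Kim, Kim, and Song \cite{KKS} conjectured that the superconformal index of a four-dimensional $\mathcal N=1$ gauge theory is dominated in the Cardy limit by the trivial holonomy, so that its growth is governed by the combination $3c-2a$ of the central charges. Cassani and Komargodski \cite{CK} refined the resulting Cardy formula, and noted that no theory violating it was known. We disprove the conjecture. For an asymptotically free chiral quiver with an even number $k$ of nodes, we determine the index up to exponentially small relative error, and find that the Cardy formula holds for $4\le k\le12$ and fails for $k\ge14$. The true growth is not a function of $a$ and $c$. The failure persists arbitrarily close to the free point, where the logarithm of the index can exceed the prediction by any factor below $3\sqrt3/4$, and this constant is sharp. Using the Circle Method, we also obtain an oscillating asymptotic formula for the coefficients of the index, which shows that the predicted entropy is too small as well.
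\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

In \cite{KKS}, Kim, Kim, and Song proposed a four-dimensional analogue of Cardy's formula for the superconformal index of \cite{KMMR,Rom}. For a gauge theory the index is an explicit integral \cite{DO}, and their proposal is a statement about its asymptotics.

Write $e(z):=e^{2\pi iz}$, let $q:=e(\tau)$ for $\tau$ in the upper half-plane $\Hh$, and put $(z;q)_\infty:=\prod_{j\ge0}(1-zq^j)$. The integrand is built from the elliptic gamma function and a theta function,
\[
\Gamma(z):=\prod_{j\ge0}\left(\frac{1-q^{j+2}e(-z)}{1-q^je(z)}\right)^{j+1},\qquad
\Theta(z):=\frac1{\Gamma(z)\Gamma(-z)}=4\sin^2(\pi z)\,(qe(z);q)_\infty^2\,(qe(-z);q)_\infty^2 .
\]
Let $G$ be a compact, connected, simply connected Lie group with maximal torus $T=\mathfrak t/Q^\vee$, Weyl group $W$, and roots $\alpha$. Let $M$ be a finite direct sum of irreducible complex representations of $G$, each carrying an \emph{$R$-charge} in $(0,2)$. Sums and products over $\mu$ run over the weights of $M$ with multiplicity, and $r_\mu$ is the $R$-charge of the summand containing $\mu$. We call these data a \emph{gauge theory} if the anomalies cancel, that is, if
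\begin{equation}\label{eq:anom}
\sum_\mu\mu(v)^3=0,\qquad \sum_\mu(1-r_\mu)\mu(v)^2=\sum_\alpha\alpha(v)^2\qquad(v\in\mathfrak t).
\end{equation}
With $\Tr R^n:=\dim G+\sum_\mu(r_\mu-1)^n$, the central charges are
\[
a:=\tfrac3{32}\left(3\Tr R^3-\Tr R\right),\qquad c:=\tfrac1{32}\left(9\Tr R^3-5\Tr R\right).
\]
The $R$-charges are \emph{$a$-maximizing} if they give a local maximum of $a$ among the solutions of \eqref{eq:anom}. In a theory without superpotential, this condition singles out the superconformal $R$-charges \cite{IW}. The \emph{index on the second sheet}, at equal angular chemical potentials, is
\begin{equation}\label{eq:index}
\I(\tau):=\frac{(q;q)_\infty^{2\rk G}}{|W|}\int_T\ \prod_{\alpha>0}\Theta(\alpha(u))\prod_\mu\Gamma\bigl(r_\mu(\tau-\tfrac12)-\mu(u)\bigr)\,du,
\end{equation}
where $du$ has total mass one. This is the convention of \cite{CK}, in which states are weighted by $e^{-\pi iR}$. The convention of \cite{KKS} is its complex conjugate.

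By the \emph{Cardy limit} we mean that $\tau\to0$ in a closed subsector of $0<\arg\tau<\frac\pi2$. Let $B_n$ be the Bernoulli polynomials and $\Bb_n(x):=B_n(x-\lfloor x\rfloor)$, so that $B_3(x)=\frac12x(1-x)(1-2x)$. In the Cardy limit, the size of the integrand in \eqref{eq:index} is controlled by the potential
\begin{equation}\label{eq:V}
V(u):=\sum_\mu\Bb_3\left(\tfrac{r_\mu}2+\mu(u)\right),\qquad\text{which satisfies}\qquad V(0)=\tfrac49(3c-2a).
\end{equation}

\begin{conj}[{\cite[Section 2.2]{KKS}}]
For a superconformal gauge theory, the dominant saddle point of \eqref{eq:index} is $u=0$, and in the Cardy limit
\begin{equation}\label{eq:cardy}
\log|\I(\tau)|\sim(3c-2a)\Re\left(\frac{4\pi i}{27\tau^2}\right).
\end{equation}
\end{conj}

For $\mathcal N=4$ Yang--Mills theory, \eqref{eq:cardy} accounts for the entropy of large supersymmetric black holes in $\mathrm{AdS}_5$ \cite{Ard,CKKN,Hon}. Cabo-Bizet, Cassani, Martelli, and Murthy \cite{CCMM} independently derived \eqref{eq:cardy} from the saddle point at the origin, and studied $V$ for classes of holographic theories; see also \cite{AGL}. The contribution of the origin was later found to all orders \cite{AFS,AM,CK,GHLP}. It predicts that
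\begin{equation}\label{eq:CK}
\I(\tau)=Z_0\,e\left(\frac{(1-2\tau)^3\Tr R^3-(1-2\tau)(1+2\tau^2)\Tr R}{48\tau^2}\right)\left(1+O\bigl(e^{-\eta/|\tau|}\bigr)\right),
\end{equation}
where $Z_0$ is the order of the kernel of the action of $G$ on $M$. The letter $\eta$ always denotes a positive constant which, like all implied constants, may depend on the theory and on the sector.

Cassani and Komargodski \cite[Section 1]{CK} pointed out that a more dominant saddle point would invalidate \eqref{eq:CK}. They suggested that there might never be one, and recorded that no example was known. Arabi Ardehali and Hong \cite{AH} then described the contribution of every region of $T$ for a general theory, which leaves the question of which region wins.

We answer this question in the negative with the following theories. A \emph{quiver} has a factor $SU(N_x)$ of $G$ for each node $x$, and a summand $\C^{N_x}\otimes(\C^{N_y})^*$ of $M$ for each arrow $x\to y$. For an even integer $k\ge4$ and a positive multiple $N$ of $k$, let $\cQ_{k,N}$ be the circular quiver with $G=SU(N)^k$, with two arrows $j\to j+1$ for every $j\in\Z/k\Z$, and with all $R$-charges equal to $\frac12$. Every node has $2N$ flavors, so $\cQ_{k,N}$ is asymptotically free (this requires fewer than $3N$). We will see that it satisfies \eqref{eq:anom} and that its $R$-charges are $a$-maximizing.

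\begin{theorem}\label{thm:main}
The conjecture of Kim, Kim, and Song is false. The formula \eqref{eq:cardy} holds for $\cQ_{k,N}$ if $k\le12$, and fails if $k\ge14$. Moreover, there are asymptotically free quivers with $a$-maximizing $R$-charges which have the same $G$, $a$, and $c$, but different leading asymptotics of $\log|\I(\tau)|$.
\end{theorem}

The failure is not an effect of strong coupling. Free fields have $R$-charge $\frac23$, and our second result determines how large the excess can be near this value.

\begin{theorem}\label{thm:sharp}
Let $\mathcal R(\tau)$ be the left-hand side of \eqref{eq:cardy} divided by the right-hand side.
\begin{enumerate}
\item For every gauge theory with all $R$-charges in $[\frac13,\frac23]$, we have $\limsup\mathcal R(\tau)\le\frac{3\sqrt3}4=1.299\ldots$ in the Cardy limit.
\item For every $\varepsilon>0$ there is an asymptotically free quiver gauge theory, with $a$-maximizing $R$-charges in $(\frac23-\varepsilon,\frac23)$, for which $\lim\mathcal R(\tau)$ exists and exceeds $\frac{3\sqrt3}4-\varepsilon$.
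\end{enumerate}
\end{theorem}

\begin{remark}
Our theorems concern the integral \eqref{eq:index}. That a given gauge theory flows to a superconformal fixed point is a physical statement, which we neither prove nor use. Our examples meet the usual criteria for it: the anomalies cancel, every node is asymptotically free, $a$ is maximized, and the nonconstant gauge-invariant polynomials in the matter fields have $R$-charge above the unitarity bound $\frac23$. Those in Theorem \ref{thm:sharp} (2) lie in the perturbative regime of Banks and Zaks \cite{BZ}.
\end{remark}

\subsection{The asymptotics of the index}
Let $x_k$ be the point of $(\frac14+\frac1k\Z)\cap(0,\frac12)$ at which $B_3$ is largest; it is unique by Lemma \ref{lem:unique}. Define
\begin{gather*}
A:=\frac{kN^2}3B_3(x_k),\qquad B:=\frac k{12}-\frac{kN^2}2x_k(1-x_k),\qquad E:=\frac k{12}-\frac{kN^2}8,\qquad\kappa:=2N(1-2x_k),\\
C:=N\,e\left(k(N^2-1)\Bigl(\frac18+\frac N{12\kappa}\Bigr)+\frac{kN^2(2x_k-1)}{24}\right)
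\Biggl(\frac1{\sqrt{N\kappa^{N-1}}}\prod_{l=1}^{N-1}\Bigl(2\sin\frac{\pi l}\kappa\Bigr)^{N-l}\Biggr)^{k}.
\end{gather*}

\begin{theorem}\label{thm:radial}
We have $C\neq0$, and in the Cardy limit the index of $\cQ_{k,N}$ satisfies
\[
\I(\tau)=C\,e\left(\frac A{\tau^2}+\frac B\tau+E\tau\right)\left(1+O\bigl(e^{-\eta/|\tau|}\bigr)\right).
\]
\end{theorem}

Formula \eqref{eq:cardy} would require $A$ to equal $A_0:=\frac2{27}(3c-2a)=\frac{kN^2}{64}$. The first values are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc}
$k$&$4,\dots,12$&$14$&$16$&$18$&$20$\\\hline
$x_k$&$1/4$&$5/28$&$3/16$&$7/36$&$1/5$\\
$A/A_0$&$1$&$345/343$&$65/64$&$2233/2187$&$128/125$
\end{tabular}
\end{center}

\begin{remark}
The mechanism is simple. The center of $G$ contains an element which multiplies all of $M$ by $e(-\frac1k)$. It therefore moves every argument in \eqref{eq:V} from $\frac14$ toward the maximum of $B_3$ at $0.2113\ldots$, and this is a gain as soon as the step $\frac1k$ is short enough. The same shift raises the Chern--Simons level $\kappa$ above $N$, which is what keeps $C$ from vanishing.
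\end{remark}

\subsection{The asymptotics of the coefficients}
We show in Section \ref{sec:coeff} that the index of $\cQ_{k,N}$ is a power series $\sum_{n\ge0}d(n)q^n$ with integer coefficients.

\begin{theorem}\label{thm:coeff}
Let $m:=(\frac n{2A})^{1/3}$ and $\varphi:=\frac\pi{12}+\frac{\pi B^2}{6A}-\arg C$. As $n\to\infty$,
\begin{equation}\label{eq:coeff}
d(n)=\frac{2|C|}{\sqrt{6A}\;m^2}\,e^{\sqrt3\pi(3Am^2+Bm)}\left(\cos\bigl(\pi(3Am^2-Bm)+\varphi\bigr)+O\bigl(n^{-1/3}\bigr)\right).
\end{equation}
Each sign of $d(n)$ occurs with density $\frac12$, and along a set of integers of density one we have
\begin{equation}\label{eq:entropy}
\log|d(n)|\sim3\sqrt3\,\pi\,(A/4)^{1/3}\,n^{2/3}.
\end{equation}
\end{theorem}

The entropy obtained from \eqref{eq:cardy} by Legendre transformation, as in \cite{KKS}, is the right-hand side of \eqref{eq:entropy} with $A_0$ in place of $A$. It is thus too small for every even $k\ge14$. Oscillations of the kind seen in \eqref{eq:coeff} were observed numerically for $\mathcal N=4$ Yang--Mills theory in \cite{ACKKN,Mur}.

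Our local analysis, which reduces the integral near a saddle point to a Gaussian one, is of the type carried out in \cite{AFS,AH,AM,GHLP}, and we include the proofs with their error terms. The new points are the quivers themselves and the global maximization of their potentials. We pass from complex exponential asymptotics to oscillating coefficients and density statements by combining Wright's Circle Method \cite{Wri} with equidistribution modulo one, as Folsom, Males, Rolen, and Storzer \cite{FMRS} do for a $q$-series of Ramanujan.

Section \ref{sec:prelim} contains estimates for the integrand and inequalities for $\Bb_3$. Theorem \ref{thm:radial} is proved in Section \ref{sec:radial}, Theorem \ref{thm:coeff} in Section \ref{sec:coeff}, and Theorems \ref{thm:main} and \ref{thm:sharp} in Section \ref{sec:main}. In Section \ref{sec:orb} we show that, in contrast, the Cardy formula holds for all orbifolds of $\mathcal N=4$ Yang--Mills theory by finite subgroups of $SU(3)$.

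\section{Preliminaries}\label{sec:prelim}

\subsection{The elliptic gamma function}
Write $\tau=\xi+iy$. For $r\in(0,2)$ and $x\in\R$, put $w:=x+(1-r)\tau$. Expanding the product gives $\Gamma(r\tau-x)=\exp(\gamma_r(x))$, where
\begin{equation}\label{eq:series}
\gamma_r(x):=\frac i2\sum_{n\ge1}\frac{\sin(2\pi nw)}{n\sin^2(\pi n\tau)}=\frac14\sum_{n\ne0}\frac{e(nw)}{n\sin^2(\pi n\tau)}.
\end{equation}
The first two estimates below are standard (see \cite{AH,Rai}).

\begin{lemma}\label{lem:gamma}
Fix $r\in(0,2)$ and $\delta>0$.
\begin{enumerate}
\item As $\tau\to0$ in a closed subsector of $\Hh$, we have $\tau^2\gamma_r(x)\to\frac{\pi i}3\Bb_3(x)$ uniformly for $x\in\R$.
\item In the same limit, uniformly for $\delta\le x\le1-\delta$,
\[
\gamma_r(x)=2\pi i\left(\frac{B_3(w)}{6\tau^2}-\frac{B_1(w)}{12}\right)+O\bigl(e^{-\eta/|\tau|}\bigr).
\]
\item If $y$ is sufficiently small and $2y\le|\xi|\le\frac12$, then $y^2|\gamma_r(x)|\le\frac1{40}$ for all $x\in\R$.
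\end{enumerate}
\end{lemma}

\begin{proof}
Since $|1-r|<1$, the $n$-th term of the first series in \eqref{eq:series}, including the factor $\frac i2$, has modulus at most
\begin{equation}\label{eq:term}
\frac{\cosh(2\pi n(1-r)y)}{2n\left(\sin^2(\pi n\xi)+\sinh^2(\pi ny)\right)}\ll\frac1{n^3y^2}.
\end{equation}
Part (1) follows by dominated convergence from $\sum_{n\ge1}n^{-3}\sin(2\pi nx)=\frac{2\pi^3}3\Bb_3(x)$. For (3), use $\sin^2(\pi\xi)\ge\sin^2(2\pi y)$ in \eqref{eq:term} when $n=1$, and drop the sine when $n\ge2$. Dominated convergence then gives, uniformly in $x$ and $\xi$,
\[
y^2|\gamma_r(x)|\le\frac1{2\pi^2}\left(\frac15+\zeta(3)-1\right)+o(1)=0.0203\ldots+o(1).
\]

For (2) we convert the sum into a contour integral of
\[
g(t):=\frac{2\pi i\,e(tw)}{(e(t)-1)\,t\sin^2(\pi t\tau)}.
\]
If $t$ and $t\tau$ both stay a fixed distance from $\Z$, then
\begin{equation}\label{eq:g}
|t\,g(t)|\ll\exp\bigl(-2\pi\delta|\Im t|-2\pi(1-|1-r|)|\Im(t\tau)|\bigr).
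\end{equation}
As $\tau\notin\R$, this decays exponentially in $|t|$. Integrating over large circles which avoid the poles shows that the residues of $g$ sum to zero. Those at the nonzero integers add up to $4\gamma_r(x)$. The generating function of the Bernoulli polynomials shows that the residue at $0$ is
\[
-\frac{4\pi i}{3\tau^2}B_3(w)+\frac{2\pi i}3B_1(w).
\]
The remaining poles are $t=n/\tau$ with $n\ne0$. Choose $\epsilon>0$ with $\sin(\arg\tau)\ge2\epsilon$ on the sector. On the circle $|t\tau-n|=\epsilon$ we have $|\Im t|\ge\epsilon|n|/|\tau|$, so by \eqref{eq:g} the residue at $n/\tau$ is $O(e^{-2\pi\delta\epsilon|n|/|\tau|})$. Summing over $n$ proves (2).
\end{proof}

\subsection{The theta factors}
Let $\Delta(u):=(q;q)_\infty^{2\rk G}\prod_{\alpha>0}\Theta(\alpha(u))$. Bounding each factor of each product trivially gives, for $y\le1$,
\begin{equation}\label{eq:trivial}
|\Delta(u)|\le e^{O(1/y)}.
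\end{equation}
Let $F(u)$ be the integrand of \eqref{eq:index}, including the prefactor. By \eqref{eq:trivial} and Lemma \ref{lem:gamma} (1), as $\tau\to0$ in a closed subsector of $\Hh$ we have, uniformly on $T$,
\begin{equation}\label{eq:upper}
\log|F(u)|\le\Re\left(\frac{\pi i}{3\tau^2}\right)V(u)+o\bigl(|\tau|^{-2}\bigr).
\end{equation}
With $\tilde q:=e(-1/\tau)$, the transformation laws of the Dedekind eta and Jacobi theta functions read
\[
(q;q)_\infty^2=\frac i\tau\,e\Bigl(-\frac{\tau+\tau^{-1}}{12}\Bigr)(\tilde q;\tilde q)_\infty^2,\qquad
\Theta(z;\tau)=-e\Bigl(-\frac{\tau+\tau^{-1}}6-\frac{z^2}\tau\Bigr)\,\Theta\Bigl(\frac z\tau;-\frac1\tau\Bigr).
\]
Hence, for $v\in\mathfrak t$ with $|\alpha(v)|\le\frac12$ for all roots, in the same limit
\begin{equation}\label{eq:Delta}
\Delta(v)=\Bigl(\frac i\tau\Bigr)^{\rk G}e\Bigl(-\frac{\dim G}{12}(\tau+\tau^{-1})-\frac1{2\tau}\sum_\alpha\alpha(v)^2\Bigr)\prod_{\alpha>0}\Bigl(2i\sin\frac{\pi\alpha(v)}\tau\Bigr)^2\left(1+O\bigl(e^{-\eta/|\tau|}\bigr)\right).
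\end{equation}

\subsection{Inequalities for $\Bb_3$}
The function $\Bb_3$ is odd and continuously differentiable, and it is positive and strictly concave on $(0,\frac12)$. Its derivative $3\Bb_2(x)$ is a strictly decreasing function of the distance from $x$ to $\Z$. Its maximum is $\beta:=\frac{\sqrt3}{36}$, attained at $x_*:=\frac12-\frac{\sqrt3}6$, and
\begin{equation}\label{eq:near}
B_3(x_*+t)=\beta-\tfrac{\sqrt3}2t^2+t^3\ge\beta-t^2\qquad(|t|\le\tfrac18).
\end{equation}

\begin{lemma}\label{lem:cycle}
Let $k\ge4$ and $b\in\R$. On the set of $(t_1,\dots,t_k)\in(\R/\Z)^k$ with $\sum_jt_j\equiv kb$, the sum $\sum_j\Bb_3(t_j)$ attains its maximum only at tuples with $t_1=\dots=t_k$.
\end{lemma}

\begin{proof}
Some point of $b+\frac1k\Z$ lies within $\frac1{2k}$ of $x_*$. By \eqref{eq:near}, the maximum is therefore at least $k\beta-\frac1{4k}$, which exceeds $(k-2)\beta$. At a maximum, the derivatives $3\Bb_2(t_j)$ all agree, so $t_j\equiv\pm t_1$ for every $j$. If the $t_j$ were not all equal, two terms of the sum would cancel, and the sum would be at most $(k-2)\beta$.
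\end{proof}

\begin{lemma}\label{lem:unique}
Let $k\ge4$. Suppose that $b=\frac14$ and $k$ is even, or that $b=\frac13$ and $4\mid k$. Then $\Bb_3(b-\frac pk)$ is maximal for exactly one class $p$ modulo $k$, and this class has a representative with $0<b-\frac pk\le b$.
\end{lemma}

\begin{proof}
The maximum is attained in $(0,\frac12)$, and in fact in $(0,b]$ because $b>x_*$. By strict concavity, a tie could only occur between neighboring points $\frac12-s$ and $\frac12-s'$, where $s=\frac12-b+\frac pk$ and $s'=s+\frac1k$. Since $B_3(\frac12-s)=\frac s4-s^3$, a tie means that $s^2+ss'+s'^2=\frac14$. With $t:=k(s+s')\in\Q$, this reads $3t^2=k^2-1$. If $4\mid k$, then $(3t)^2=3(k^2-1)\equiv5\pmod8$, which is impossible. If $k\equiv2\pmod4$ and $b=\frac14$, then $t=\frac k2+2p+1$ is even while $k^2-1$ is odd.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $k\ge4$ and $b\in\R$, and suppose that $\Bb_3(b-\frac pk)$ is maximal for exactly one class $p$ modulo $k$. For $j\in\Z/k\Z$ and $1\le l\le N_j$, let $u^j_l\in\R/\Z$. Then
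\[
\sum_{j}\frac1{N_jN_{j+1}}\sum_{l,l'}\Bb_3\bigl(b+u^j_l-u^{j+1}_{l'}\bigr)\le k\,\Bb_3\bigl(b-\tfrac pk\bigr),
\]
with equality if and only if $u^{j+1}_{l'}-u^j_l\equiv\frac pk$ for all $j,l,l'$.
\end{lemma}

\begin{proof}
The left-hand side is the average, over all choices of one index $l_j$ at each node, of $\sum_j\Bb_3(t_j)$ with $t_j=b+u^j_{l_j}-u^{j+1}_{l_{j+1}}$. Since $\sum_jt_j\equiv kb$, Lemma \ref{lem:cycle} applies to each choice. The constant tuples are those whose entry lies in $b+\frac1k\Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:radial}}\label{sec:radial}

\subsection{Maxima at the center}
A large value of $V$ does not by itself make $\I(\tau)$ large, because the integrand oscillates. The inequality $x_\mu\le r_\mu/2$ in the next result rules out cancellation.

\begin{prp}\label{prp:center}
Suppose that $V$ attains its maximum only at central elements of $G$, and let $Z$ be the number of these maxima. Suppose also that there are numbers $x_\mu$ with $0<x_\mu\le\frac{r_\mu}2$ such that $\frac{r_\mu}2+\mu(z)\equiv x_\mu\pmod1$ for every maximum $z$ and every $\mu$. Then
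\[
K(v):=\sum_\mu\bigl(\tfrac12-x_\mu\bigr)\mu(v)^2
\]
is positive definite. Let $\det K$ be its Gram determinant on $Q^\vee$, let $K^*$ be the dual bilinear form on $\mathfrak t^*$, and let $\rho$ be the Weyl vector. Then
\[
C_K:=\frac{e\left(\frac18\dim G+K^*(\rho,\rho)\right)}{\sqrt{\det K}}\prod_{\alpha>0}2\sin\bigl(\pi K^*(\alpha,\rho)\bigr)
\]
is nonzero. With $w_\mu:=x_\mu+(1-r_\mu)\tau$, we have in the Cardy limit
\begin{equation}\label{eq:center}
\I(\tau)=ZC_K\,e\Biggl(\sum_\mu\Bigl(\frac{B_3(w_\mu)}{6\tau^2}-\frac{B_1(w_\mu)}{12}\Bigr)-\frac{\dim G}{12}(\tau+\tau^{-1})\Biggr)\left(1+O\bigl(e^{-\eta/|\tau|}\bigr)\right).
\end{equation}
In particular, $\log|\I(\tau)|=\Re(\frac{\pi i}{3\tau^2})\max V+O(|\tau|^{-1})$.
\end{prp}

\begin{proof}
Normalize the invariant inner product on each simple factor so that long roots have square length $2$. On such a factor $\sum_\alpha\alpha(v)^2=2h^\vee(v,v)$, where $h^\vee$ is the dual Coxeter number. The form $K$ is $W$-invariant, and \eqref{eq:anom} gives $K(v)\ge\frac12\sum_\alpha\alpha(v)^2$. So $K$ is an orthogonal sum of forms $\kappa\,(v,v)$, one for each simple factor, with $\kappa\ge h^\vee$. A positive root of that factor satisfies $0<(\alpha,\rho)\le h^\vee-1$. Hence $0<K^*(\alpha,\rho)<1$, and $C_K\neq0$.

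Let $P(\tau)$ be the exponential factor $e(\cdots)$ in \eqref{eq:center}. Since $\sum_\mu B_3(x_\mu)=\max V$, we have
\[
\log|P(\tau)|=\Re\Bigl(\frac{\pi i}{3\tau^2}\Bigr)\max V+O(|\tau|^{-1}).
\]
Take a ball $U\subset\mathfrak t$ about $0$ so small that the sets $z+U$ embed disjointly in $T$, that \eqref{eq:Delta} applies on $U$, and that each $x_\mu+\mu(v)$ stays in a compact subset of $(0,1)$ for $v\in U$. Outside the sets $z+U$, the function $V$ is bounded away from its maximum. In the Cardy limit $\Re(i/\tau^2)\gg|\tau|^{-2}$, so by \eqref{eq:upper} this part of $T$ contributes $O(|P(\tau)|e^{-\eta/|\tau|^2})$.

Now let $u=z+v$ with $v\in U$. As $z$ is central, $\Delta(u)=\Delta(v)$, and $w_\mu$ is constant on each irreducible summand of $M$. We apply Lemma \ref{lem:gamma} (2) and expand
\[
B_3(w_\mu+\mu(v))=B_3(w_\mu)+3B_2(w_\mu)\mu(v)+3B_1(w_\mu)\mu(v)^2+\mu(v)^3,
\]
and likewise $B_1$. The weights of each summand add up to zero, so the linear terms disappear upon summing over $\mu$. By \eqref{eq:anom} the cubic terms disappear too, and the quadratic terms contribute
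\[
\frac{\pi i}{\tau^2}\sum_\mu B_1(w_\mu)\mu(v)^2=-\frac{\pi i}{\tau^2}K(v)+\frac{\pi i}\tau\sum_\alpha\alpha(v)^2
\]
to the logarithm of the integrand. The last term cancels against the one in \eqref{eq:Delta}, and we obtain
\begin{equation}\label{eq:local}
F(z+v)=\frac{P(\tau)}{|W|}\Bigl(\frac i\tau\Bigr)^{\rk G}e^{-\pi iK(v)/\tau^2}\prod_{\alpha>0}\Bigl(2i\sin\frac{\pi\alpha(v)}\tau\Bigr)^2\left(1+O\bigl(e^{-\eta/|\tau|}\bigr)\right).
\end{equation}
With $v=|\tau|v'$, the Gaussian times the product of sines is $O(e^{-\eta|v'|^2})$ on all of $\mathfrak t$. We may therefore drop the error term in \eqref{eq:local} and extend the integral from $U$ to $\mathfrak t$, at a total cost of $O(|P(\tau)|e^{-\eta/|\tau|})$.

By the Weyl denominator formula, the product of sines equals
\[
\sum_{\sigma,\sigma'\in W}\sgn(\sigma\sigma')\,e\bigl((\sigma\rho+\sigma'\rho)(v)/\tau\bigr).
\]
For $\lambda\in\mathfrak t^*$ we have the Gaussian integral
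\[
\int_{\mathfrak t}e^{-\pi iK(v)/\tau^2}e\bigl(\lambda(v)/\tau\bigr)\,dv=\frac{(e^{-\pi i/4}\tau)^{\rk G}}{\sqrt{\det K}}\,e^{\pi iK^*(\lambda,\lambda)}.
\]
Thus the main term of \eqref{eq:local} integrates to
\[
P(\tau)\,\frac{e\left(\frac18\rk G+K^*(\rho,\rho)\right)}{\sqrt{\det K}}\sum_{\sigma\in W}\sgn(\sigma)\,e\bigl(K^*(\sigma\rho,\rho)\bigr).
\]
A second use of the denominator formula shows that this is $P(\tau)C_K$. Summing over the $Z$ maxima gives \eqref{eq:center}.
\end{proof}

\subsection{The circular quiver}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
For traceless $v^x\in\R^{N_x}$ and $v^y\in\R^{N_y}$, the weights of an arrow $x\to y$ satisfy
\begin{equation}\label{eq:arrow}
\sum_{l,l'}(v^x_l-v^y_{l'})^2=N_y|v^x|^2+N_x|v^y|^2,\qquad
\sum_{l,l'}(v^x_l-v^y_{l'})^3=N_y\sum_l(v_l^x)^3-N_x\sum_{l'}(v^y_{l'})^3 .
\end{equation}
The roots of $SU(N_x)$ give $\sum_\alpha\alpha(v^x)^2=2N_x|v^x|^2$. It follows that $\cQ_{k,N}$ satisfies \eqref{eq:anom}. Its potential is
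\[
V(u)=2\sum_{j\in\Z/k\Z}\ \sum_{l,l'=1}^N\Bb_3\bigl(\tfrac14+u^j_l-u^{j+1}_{l'}\bigr).
\]
Write $x_k=\frac14-\frac pk$, where $p\ge0$ by Lemma \ref{lem:unique}. By Lemma \ref{lem:ring} we have $V(u)\le2kN^2B_3(x_k)$, with equality exactly when $u^j_l\equiv t+\frac{jp}k$ for some $t$ independent of $j$ and $l$. Since $k\mid N$, such a point lies in $SU(N)^k$ if and only if $Nt\in\Z$. So $V$ has exactly $N$ maxima, all of them central, and
\begin{equation}\label{eq:maxV}
\max V=2kN^2B_3(x_k)=6A.
\end{equation}

Proposition \ref{prp:center} now applies with $Z=N$ and $x_\mu=x_k$ for all $2kN^2$ weights. By \eqref{eq:arrow} we have $K(v)=\kappa\sum_j|v^j|^2$, and so
\[
\det K=(N\kappa^{N-1})^k,\qquad K^*(\rho,\rho)=\frac{kN(N^2-1)}{12\kappa}.
\]
Each factor $SU(N)$ has $N-l$ positive roots with $K^*(\alpha,\rho)=l/\kappa$. Finally,
\[
\frac{B_3(x_k+\frac\tau2)}{6\tau^2}-\frac{B_1(x_k+\frac\tau2)}{12}=\frac{B_3(x_k)}{6\tau^2}+\frac{B_2(x_k)}{4\tau}+\frac{B_1(x_k)}{24}-\frac\tau{48}.
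\]
Inserting these values and $\dim G=k(N^2-1)$ in \eqref{eq:center} gives the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:coeff}}\label{sec:coeff}

\subsection{Setting up the Circle Method}
Put $Y:=e(\frac\tau2-\frac14)$, so that $q=-Y^2$. For $\cQ_{k,N}$, each gamma factor in \eqref{eq:index} is
\[
\prod_{j\ge0}\left(\frac{1-q^{j+2}Y^{-1}e(\mu(u))}{1-q^jYe(-\mu(u))}\right)^{j+1}.
\]
Thus $F$ is the Weyl density times a power series in $Y$ whose coefficients are virtual characters of $G$. The Weyl integration formula gives $\I\in\Z[[Y]]$. Since $k$ and $N$ are even, $u^j_l\mapsto u^j_l+\frac j2$ is translation by a central element. It changes the sign of every $e(\mu(u))$, which has the same effect as $Y\mapsto-Y$. Hence $\I\in\Z[[q]]$.

Let $\omega:=e^{\pi i/3}$, and take $y:=\frac{\sqrt3}{2m}$, so that the line $\Im\tau=y$ passes through $\omega/m$. Because the coefficients are real, Cauchy's formula reads
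\begin{equation}\label{eq:cauchy}
d(n)=2\Re\int_0^{1/2}\I(\tau)\,e(-n\tau)\,d\xi,\qquad\tau=\xi+iy.
\end{equation}
The major arc is $|\xi-\frac1{2m}|\le\frac\epsilon m$, for a small constant $\epsilon>0$ chosen below. The rest of $[0,\frac12]$ forms the minor arcs.

\subsection{The major arc}
Write $\tau=\zeta/m$ with $\zeta=\omega+t/m$, where $t$ is real and $|t|\le\epsilon m$. Using $n=2Am^3$ and $\omega^3=-1$, we find
\[
\frac A{\tau^2}+\frac B\tau-n\tau=Am^2(\zeta^{-2}-2\zeta)+\frac{Bm}\zeta
=-3A\omega m^2+\frac{Bm}\omega-\frac{3A}\omega t^2+B\omega t+O\Bigl(\frac{1+|t|^3}m\Bigr).
\]
By Theorem \ref{thm:radial}, the integrand in \eqref{eq:cauchy} is therefore
\[
C\exp\left(\Psi-6\pi Ae^{\pi i/6}t^2+2\pi iB\omega t+O\Bigl(\frac{1+|t|^3}m\Bigr)\right),
\]
where
\[
\Psi:=\sqrt3\pi(3Am^2+Bm)-\pi i(3Am^2-Bm).
\]
Since $|t|^3/m\le\epsilon t^2$, we can fix $\epsilon$ so small that the error term absorbs at most half of the Gaussian decay. With $d\xi=dt/m^2$, the integral over the major arc is then
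\begin{equation}\label{eq:major}
\frac{Ce^\Psi}{m^2}\left(\int_\R e^{-6\pi Ae^{\pi i/6}t^2+2\pi iB\omega t}\,dt+O\Bigl(\frac1m\Bigr)\right)
=\frac{Ce^\Psi}{\sqrt{6A}\,m^2}\left(e^{-\frac{\pi i}{12}-\frac{\pi iB^2}{6A}}+O\Bigl(\frac1m\Bigr)\right).
\end{equation}
Twice the real part of \eqref{eq:major} is the right-hand side of \eqref{eq:coeff}.

\subsection{The minor arcs}
Let $L:=\frac{\sqrt3\pi}8\max V$. By \eqref{eq:maxV},
\[
\frac L{y^2}+2\pi ny=3\sqrt3\pi Am^2=\Re\Psi+O(m).
\]
It is therefore enough to show that $y^2\log|\I(\tau)|\le L-\eta$ on the minor arcs for large $n$, since they then contribute $O(e^{\Re\Psi-\eta m^2})$.

First let $0\le\xi\le2y$. We have $y^2\Re(i/\tau^2)=h(\xi/y)$, where $h(s):=2s/(1+s^2)^2\ge0$. So \eqref{eq:upper} gives
\[
y^2\log|\I(\tau)|\le\tfrac\pi3\,h(\xi/y)\max V+o(1).
\]
The function $h$ has its only maximum, $\frac{3\sqrt3}8$, at $s=1/\sqrt3$. This corresponds to the midpoint of the major arc, so the required bound holds off that arc.

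Next let $2y\le\xi\le\frac12$. Lemma \ref{lem:gamma} (3) and \eqref{eq:trivial} give $y^2\log|\I(\tau)|\le\frac1{40}\dim M+o(1)$. On the other hand,
\[
L\ge\frac{\sqrt3\pi}8V(0)=\frac{\sqrt3\pi}8\cdot\frac3{64}\dim M>\frac1{32}\dim M.
\]
This completes the proof of \eqref{eq:coeff}.

\subsection{Signs and growth}
Regard $\theta(n):=\frac12(3Am^2-Bm)$ as a function of a real variable $n$. Its derivative is eventually monotone and tends to $0$, while $n\theta'(n)\to\infty$. By Fej\'er's theorem \cite[Chapter 1, Section 2]{KN}, these properties imply that $\theta(n)$ is equidistributed modulo one. The cosine in \eqref{eq:coeff} is $\cos(2\pi\theta(n)+\varphi)$. It therefore takes each sign with density $\frac12$, and its absolute value exceeds $1/\log n$ on a set of density one. On that set it dominates the error term in \eqref{eq:coeff} for large $n$, and the remaining claims follow. \qed

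\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:main}

\subsection{Two preparations}
We first record when \eqref{eq:CK} does hold. The evaluation at the origin is known \cite{AFS,AM,CK}, and we need it for a comparison.

\begin{prp}\label{prp:origin}
Formula \eqref{eq:CK} holds if $V$ is maximal exactly at those $u\in T$ which act trivially on $M$. This is the case if all $R$-charges are less than $1$ and, for each $r$, the sum of the summands of $R$-charge $r$ is self-dual.
\end{prp}

\begin{proof}
By \eqref{eq:anom} the weights span $\mathfrak t^*$. So the kernel of the action on $M$ is a finite normal subgroup, and is central. Proposition \ref{prp:center} applies with $x_\mu=r_\mu/2$, and with $\kappa=h^\vee$ on each simple factor. In this case the classical identities
\[
K^*(\rho,\rho)=\frac{\dim G}{12},\qquad\prod_{\alpha>0}2\sin\bigl(\pi K^*(\alpha,\rho)\bigr)=\sqrt{\det K}
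\]
(see \cite[Sections 12.1 and 13.8]{Kac}) give $C_K=e(\frac5{24}\dim G)$. A weight of $R$-charge $r$ contributes
\[
\frac{(1-2\tau)^3(r-1)^3-(1-2\tau)(1+2\tau^2)(r-1)}{48\tau^2}
\]
to the sum in \eqref{eq:center}. At $r=2$ this expression equals $\frac5{24}-\frac1{12}(\tau+\tau^{-1})$, so the terms involving $\dim G$ complete the traces in \eqref{eq:CK}.

For the second claim, let $0<b<\frac12$. If $0<t<\frac12$, then $b+t$ is farther from $\Z$ than $b-t$ is. Hence the even function $\Bb_3(b+t)+\Bb_3(b-t)$ has negative derivative there, and is maximal only at $t\in\Z$. Pairing $\mu$ with $-\mu$ in \eqref{eq:V} finishes the proof.
\end{proof}

Next we describe $a$-maximization by Lagrange multipliers, following Kutasov \cite{Kut}. Consider a quiver without loops. For an arrow $f\colon x\to y$, put $\sigma_f:=1-r_f$ and $D_f:=N_xN_y$. By \eqref{eq:arrow}, the second condition in \eqref{eq:anom} says that
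\begin{equation}\label{eq:node}
\sum_{f\ni x}D_f\sigma_f=2N_x^2\qquad\text{for every node }x.
\end{equation}
Up to an additive constant, $a$ equals $\frac3{32}\sum_fD_f(\sigma_f-3\sigma_f^3)$, which is strictly concave where all $\sigma_f>0$. Consequently, a positive solution of \eqref{eq:node} is $a$-maximizing if there are real numbers $\lambda_x$ with
\begin{equation}\label{eq:lagr}
9\sigma_f^2=1+\lambda_x+\lambda_y\qquad\text{for every arrow }f\colon x\to y.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
The $R$-charges of $\cQ_{k,N}$ satisfy \eqref{eq:lagr} with $\lambda_x=\frac58$, so they are $a$-maximizing. By Theorem \ref{thm:radial}, formula \eqref{eq:cardy} holds if and only if $x_k=\frac14$. We have
\[
B_3(x)-B_3(\tfrac14)=(x-\tfrac14)\left(x^2-\tfrac54x+\tfrac3{16}\right).
\]
Within $(0,\frac12)$, this is positive exactly for $\frac{5-\sqrt{13}}8<x<\frac14$. That interval meets $\frac14+\frac1k\Z$ if and only if $k>2(3+\sqrt{13})=13.21\ldots$. This proves the statement about $\cQ_{k,N}$.

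Now take $k\ge14$, and reverse one of the two arrows between each pair of neighboring nodes of $\cQ_{k,N}$. The new quiver satisfies \eqref{eq:anom} and \eqref{eq:lagr} with the same $R$-charges. It has the same gauge group, number of flavors, and central charges. Its matter is self-dual, so it satisfies \eqref{eq:cardy} by Proposition \ref{prp:origin}, whereas $\cQ_{k,N}$ does not. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
If $\frac13\le r\le\frac23$, then concavity gives $B_3(\frac r2)\ge\min(B_3(\frac16),B_3(\frac13))=\frac1{27}$. Hence
\[
\max V\le\beta\dim M\le27\beta\,V(0)=\tfrac{3\sqrt3}4V(0),
\]
and part (1) follows from \eqref{eq:upper} and \eqref{eq:V}.

For part (2), fix a positive multiple $k$ of $4$ with $\frac{27}{4k^2}<\varepsilon$, and let $S\ge2$ be an integer. Consider the quiver with nodes $(j,s)\in\Z/k\Z\times\{1,\dots,S\}$, of rank
\[
N_s:=ks(S+1-s),
\]
and with one arrow $(j,s)\to(j+1,s')$ whenever $|s-s'|\le1$. Put $N_0=N_{S+1}=0$. At the node $(j,s)$, the ranks of the incoming neighbors add up to
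\[
N_{s-1}+N_s+N_{s+1}=3N_s-2k,
\]
and so do the ranks of the outgoing neighbors. Thus every node is asymptotically free, and the cubic anomaly vanishes by \eqref{eq:arrow}.

We now find the $R$-charges. We look for multipliers $\lambda_s\ge0$ independent of $j$, and define $\sigma_f>0$ by \eqref{eq:lagr}. Then \eqref{eq:node} becomes
\[
\Phi_s(\lambda):=\sum_{|s'-s|\le1}N_{s'}\sqrt{1+\lambda_s+\lambda_{s'}}=3N_s\qquad(1\le s\le S),
\]
where $s'$ runs over $\{1,\dots,S\}$. Consider the box $0\le\lambda_s\le2k/N_s$, and note that $2k/N_s\le2/S\le1$. On the face $\lambda_s=0$, the bound $N_{s'}\sqrt{1+2k/N_{s'}}<N_{s'}+k$ gives $\Phi_s<3N_s$. On the face $\lambda_s=t:=2k/N_s$ we have
\[
\Phi_s\ge N_s\left(\sqrt{1+2t}+(2-t)\sqrt{1+t}\right)>3N_s,
\]
because the bracket is concave in $t$, equals $3$ at $t=0$, and equals $\sqrt3+\sqrt2>3$ at $t=1$. So each $\Phi_s-3N_s$ has opposite signs on the corresponding pair of opposite faces. By the Poincar\'e--Miranda theorem these functions have a common zero in the box, which must be interior. We obtain $a$-maximizing $R$-charges which depend only on the unordered pair $\{s,s'\}$ and satisfy
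\begin{equation}\label{eq:weak}
\frac23-\frac2{3S}<r_f<\frac23 .
\end{equation}

It remains to maximize $V$. Let $p$ be the integer given by Lemma \ref{lem:unique} for $b=\frac13$. By \eqref{eq:weak} and continuity, for large $S$ the same $p$ gives the unique maximizing class for every $b=r_f/2$, and $0<\frac{r_f}2-\frac pk\le\frac{r_f}2$.

Since $k$ is even, the arrows split into oriented cycles of length $k$. There is one inside each row $s$, and there are two which alternate between the rows $s$ and $s+1$. Along each cycle, $r_f$ and $D_f$ are constant. Applying Lemma \ref{lem:ring} to each cycle gives
\[
V(u)\le\sum_fD_f\,B_3\bigl(\tfrac{r_f}2-\tfrac pk\bigr),
\]
with equality if and only if $\mu(u)\equiv-\frac pk$ for every weight $\mu$. Every such $u$ is central. One such $u$ is given by the scalar $e(jp/k)$ at the node $(j,s)$, which lies in $SU(N_s)$ because $k\mid N_s$. Proposition \ref{prp:center} therefore applies, and
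\[
\lim\mathcal R(\tau)=\frac{\max V}{V(0)}=\frac{\sum_fD_fB_3(\frac{r_f}2-\frac pk)}{\sum_fD_fB_3(\frac{r_f}2)}.
\]
By \eqref{eq:weak} and \eqref{eq:near}, as $S\to\infty$ this tends to
\[
27\,B_3\bigl(\tfrac13-\tfrac pk\bigr)\ge27\Bigl(\beta-\frac1{4k^2}\Bigr)>\frac{3\sqrt3}4-\varepsilon .
\]
Taking $S$ large completes the proof. \qed

\begin{remark}
In both families a central element multiplies $M$ by $e(-\frac1k)$. Every homogeneous invariant polynomial on $M$ thus has degree divisible by $k\ge4$. As all $R$-charges exceed $\frac13$, this gives the unitarity bound mentioned in Section \ref{sec:intro}.
\end{remark}

\section{Orbifold quivers}\label{sec:orb}

Our counterexamples have no short oriented cycles. We close by showing that the triangles of a cubic superpotential can protect the Cardy formula even in chiral theories. Let $H\subset SU(3)$ be a finite group with irreducible representations $R_x$ of dimensions $d_x$, and let $n_{xy}$ be the multiplicity of $R_x$ in $\C^3\otimes R_y$. For $N\ge2$, the orbifold quiver has ranks $Nd_x$, has $n_{xy}$ arrows $x\to y$, and has all $R$-charges equal to $\frac23$. It satisfies \eqref{eq:anom} because $\sum_yn_{xy}d_y=\sum_yn_{yx}d_y=3d_x$. Abelian examples were studied in \cite{AGL,Hon,KKS}.

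\begin{prp}
Formula \eqref{eq:CK} holds for every orbifold quiver.
\end{prp}

\begin{proof}
We first cover the arrows evenly by triangles. Let $\mathcal A=\C^3\otimes\C[H]$ be the degree one part of the skew group algebra $\Lambda(\C^3)\rtimes H$, with orthonormal basis $e_l\otimes g$. The central idempotents of $\C[H]$, acting on the left and on the right, split it into orthogonal pieces $\mathcal A_{xy}$ of dimension $d_xd_yn_{xy}$.

For $X,X',X''\in\mathcal A$, let $\Omega(X,X',X'')$ be the coefficient of $(e_1\wedge e_2\wedge e_3)\otimes1$ in $XX'X''$. This form is cyclically symmetric because $H\subset SU(3)$. It can thus be nonzero only on products of pieces of the form $\mathcal A_{xy}\times\mathcal A_{yz}\times\mathcal A_{zx}$. Let $t_{xyz}$ be the sum of $|\Omega|^2$ over orthonormal bases of these three pieces, so that $t_{xyz}=t_{yzx}\ge0$. Letting $X'$ and $X''$ run through the basis $e_l\otimes g$, we find $\sum|\Omega(X,X',X'')|^2=2|H|\,\|X\|^2$. Therefore
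\[
\sum_zt_{xyz}=2|H|\,d_xd_yn_{xy}.
\]
It follows that $V(u)=\frac{N^2}{6|H|}\sum_{x,y,z}t_{xyz}V_{xyz}(u)$, where $V_{xyz}(u)$ is the average over $l,l',l''$ of
\[
\Bb_3\bigl(\tfrac13+u^x_l-u^y_{l'}\bigr)+\Bb_3\bigl(\tfrac13+u^y_{l'}-u^z_{l''}\bigr)+\Bb_3\bigl(\tfrac13+u^z_{l''}-u^x_l\bigr).
\]
The fractional parts $s_1,s_2,s_3$ of the three arguments have an integer sum. If that sum is $1$, the displayed expression equals $3s_1s_2s_3$, and otherwise it is at most $0$. It is therefore maximal exactly when $s_1=s_2=s_3=\frac13$. So $V$ is maximal exactly when $u$ acts trivially on $M$, and Proposition \ref{prp:origin} applies.
\end{proof}

This argument uses the equality of the $R$-charges. We do not know whether \eqref{eq:cardy} holds for the quiver of every toric Calabi--Yau cone.

\end{document}
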